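\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rem}[teor]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof that hearts of set-generated t-structures are locally presentable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf Saor\'in proved that, in a well-generated triangulated category, the heart of a t-structure generated by a set of objects is locally $\alpha$-presentable for an explicit regular cardinal $\alpha$, and that its $\alpha$-presentable objects are the cohomologies of the $\alpha$-compact objects of the aisle. We deduce both statements from one elementary lifting property. The proof uses no functor categories, Serre quotients or Milnor colimits.}
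\end{abstract}

\vspace*{1cm}

{\bf Introduction}

\vspace*{0.3cm}

A t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, singles out an abelian category $\cH$, its heart, inside a triangulated category $\cD$, and provides a cohomological functor $H:\cD\longrightarrow\cH$. If $\cD$ has coproducts then $\cH$ is cocomplete, and one would like to know when it is controlled by a set of objects.

In the presence of an enhancement of $\cD$, this question is studied in \cite{Lurie} and \cite{SSV}. Without one, Bondarko \cite{Bo} showed that compactly generated t-structures have Grothendieck hearts. Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite[Theorem 8.31]{SS} proved that these hearts are locally finitely presented and described their finitely presented objects. Canonaco, Neeman and Stellari \cite[Section 3]{CNS} gave a second proof of that result. Saor\'in \cite[Theorem 3.2]{S} then passed from $\aleph_0$ to arbitrary regular cardinals, where direct limits in the heart need not be exact. The purpose of this note is to give a short proof of his theorem.

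\vspace*{0.3cm}

{\bf THEOREM A} (Saor\'in): In a well-generated triangulated category, consider the t-structure generated by a set of $\alpha$-compact objects, where $\alpha$ is a regular cardinal. Its heart is locally $\alpha$-presentable. The $\alpha$-presentable objects are, up to isomorphism, the $H(S)$ with $S$ an $\alpha$-compact object of the aisle.

\vspace*{0.3cm}

Every set of objects is $\alpha$-compact for some $\alpha$, which gives:

\vspace*{0.3cm}

{\bf COROLLARY B} (Saor\'in): The heart of a set-generated t-structure in a well-generated triangulated category admits a set of generators.

\vspace*{0.3cm}

The proof in \cite{S} first uses Milnor colimits and the $3\times 3$ lemma to construct a t-generating subcategory $\mathcal{P}$ of the aisle. It then applies \cite[Theorem 4.5]{SS} to realize $\cH$ as a Serre quotient of the category of finitely presented functors on $\mathcal{P}$. Finally it describes the image of the section functor by Ext-orthogonality, in order to show that this functor preserves $\alpha$-directed colimits.

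None of these steps is needed here. We observe that an $\alpha$-compact object $S$ of the aisle behaves like a projective object, provided that we may replace it by another one that covers it (Proposition \ref{prop.lifting}). Applied to a cokernel map, this shows that the $H(S)$ generate $\cH$. Applied to a truncation map, it shows that they are closed under cokernels. Applied to the standard presentation of a direct limit, it shows that they are $\alpha$-presentable. Apart from textbook material, the only result quoted is Neeman's existence theorem for the t-structure (Theorem \ref{teor.Neeman}), on which \cite{S} also relies.

Several ingredients have precedents. Lemma \ref{lema.factorization} is Neeman's \cite[Lemma 2.2]{N2}, and we include a proof. The device of factoring a connecting morphism through a small object of the aisle appears in \cite[Lemma 8.30]{SS} and \cite[Lemma 3.6]{S}, where it serves to study the kernel of the Serre quotient functor. The computation in Lemma \ref{lema.presentable} adapts the one made for projective objects in \cite[Proposition 1.1]{S}. Our contribution is to carry out these arguments directly in the aisle and the heart. We claim no novelty in the compact case, for which see \cite{SS} and \cite{CNS}.

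Section \ref{sect.preliminaries} fixes the terminology and recalls the facts that we use. Section \ref{sect.lifting} establishes the lifting property, and Section \ref{sect.theorem} derives the theorem from it.

\section{Preliminaries} \label{sect.preliminaries}

Subcategories are full and closed under isomorphisms, and $\alpha$ always denotes an infinite regular cardinal.

\subsection{$\alpha$-presentable objects}

A poset is \emph{$\alpha$-directed} if each of its subsets of cardinality $<\alpha$ has an upper bound. An object $A$ of a cocomplete abelian category $\cA$ is \emph{$\alpha$-presentable} if $\Hom_\cA(A,-)$ preserves colimits indexed by such posets. The category $\cA$ is \emph{locally $\alpha$-presentable} if its $\alpha$-presentable objects form a skeletally small subcategory and every object is an $\alpha$-directed colimit of them. The following criterion is standard (cf. \cite[Chapter 1]{AR}), and the argument goes back to Lazard \cite{L}.

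\begin{lema} \label{lema.criterion}
Let $\cG$ be a skeletally small subcategory of a cocomplete abelian category $\cA$. Suppose that $\cG$ generates $\cA$, consists of $\alpha$-presentable objects, and is closed under cokernels and under coproducts of $<\alpha$ objects. Then every object of $\cA$ is an $\alpha$-directed colimit of objects of $\cG$, and every $\alpha$-presentable object lies in $\cG$.
\end{lema}
\begin{proof}
Write $M\in\cA$ as the cokernel of a morphism $d:\coprod_{j\in J}B_j\longrightarrow\coprod_{i\in I}A_i$ with $A_i,B_j\in\cG$, and denote subcoproducts by $A_{I'}$ and $B_{J'}$. Since $A_I$ is the $\alpha$-directed colimit of the $A_{I'}$ with $|I'|<\alpha$, the morphism $d$ maps each $B_j$ into one of them. Let $\Omega$ be the set of pairs $\omega=(J',I')$ of subsets of cardinality $<\alpha$ such that $d$ restricts to a morphism $d_\omega:B_{J'}\longrightarrow A_{I'}$, ordered by inclusion. It is closed under unions of $<\alpha$ members, hence $\alpha$-directed, and each $i\in I$ and each $j\in J$ occurs in some member. Therefore $d=\varinjlim d_\omega$ and $M\cong\varinjlim\Coker(d_\omega)$, where $\Coker(d_\omega)\in\cG$.

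If $M$ is $\alpha$-presentable, then $1_M$ factors as $M\stackrel{a}{\longrightarrow}G\stackrel{b}{\longrightarrow}M$ with $G\in\cG$, and so $M\cong\Coker(1_G-ab)\in\cG$.
\end{proof}

\subsection{Well-generated categories and t-structures}

Let $\cD$ be a well-generated triangulated category and $\cD^\alpha$ its subcategory of $\alpha$-compact objects. Every set of objects of $\cD$ lies in $\cD^\alpha$ for some $\alpha$. We need two basic properties (see \cite[Chapters 3, 4 and 8]{N} and \cite{Kr}); the second is part of the definition of $\cD^\alpha$.

\begin{enumerate}
\item[(C1)] $\cD^\alpha$ is a skeletally small triangulated subcategory, closed under coproducts of $<\alpha$ objects.
\item[(C2)] Every morphism $Z\longrightarrow\coprod_{i\in I}D_i$ with $Z\in\cD^\alpha$ factors as
$$Z\longrightarrow\coprod_{j\in J}Z_j\stackrel{\coprod f_j}{\longrightarrow}\coprod_{j\in J}D_j\hookrightarrow\coprod_{i\in I}D_i,$$
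where $J\subseteq I$, $|J|<\alpha$ and $Z_j\in\cD^\alpha$ for all $j\in J$.
\end{enumerate}

We write t-structures as pairs $(\cU,\cV)$ with $\Hom_\cD(\cU,\cV[-1])=0$, so that $\cU$ is the aisle and $\cH=\cU\cap\cV$ is the heart. The cohomological functor $H:\cD\longrightarrow\cH$ is the identity on $\cH$ and vanishes on $\cU[1]$. The following facts are standard (see \cite[Section 1.3]{BBD}).

\begin{enumerate}
\item[(T1)] $\cU$ is closed under extensions, coproducts and positive shifts, hence under cones. A triangle $U_1\longrightarrow U_2\longrightarrow U_3\stackrel{+}{\longrightarrow}$ with vertices in $\cU$ gives an exact sequence $H(U_1)\longrightarrow H(U_2)\longrightarrow H(U_3)\longrightarrow 0$.
\item[(T2)] Each $U\in\cU$ has a truncation triangle $U'[1]\longrightarrow U\stackrel{\eta_U}{\longrightarrow}H(U)\stackrel{+}{\longrightarrow}$ with $U'\in\cU$. The $\eta_U$ are the unit of an adjunction
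$$\Hom_\cH(H(U),M)\cong\Hom_\cD(U,M)\qquad (U\in\cU,\ M\in\cH).$$
In particular $\cH$ is cocomplete and $H:\cU\longrightarrow\cH$ preserves coproducts.
\end{enumerate}

A t-structure is \emph{generated} by a set $\cX$ if $\cV$ consists of the objects $V$ such that $\Hom_\cD(X,V[n])=0$ for all $X\in\cX$ and $n<0$.

\begin{teor}[{Neeman \cite[Theorem 2.3]{N2}}] \label{teor.Neeman}
Every set $\cX$ of objects of a well-generated triangulated category generates a t-structure. Its aisle is the smallest subcategory that contains $\cX$ and is closed under extensions, coproducts, direct summands and positive shifts.
\end{teor}

\section{Lifting along covers} \label{sect.lifting}

From now on $\cD$ is well-generated, $(\cU,\cV)$ is the t-structure generated by a set $\cX\subseteq\cD^\alpha$, and
$$\cS:=\cU\cap\cD^\alpha .$$
By (C1) and (T1), the subcategory $\cS$ is skeletally small and closed under extensions, positive shifts, cones and coproducts of $<\alpha$ objects. It contains $\cX$.

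\begin{lema}[Neeman] \label{lema.factorization}
Every morphism from an object of $\cD^\alpha$ to an object of $\cU$ factors through an object of $\cS$.
\end{lema}
\begin{proof}
Let $\cR$ consist of the $R\in\cD$ such that every morphism $Z\longrightarrow R$ with $Z\in\cD^\alpha$ factors through an object of $\cS$. Clearly $\cR$ contains $\cX$ and is closed under direct summands and positive shifts. It is closed under coproducts by (C2): factor each $f_j$ through some $S_j\in\cS$ and note that $\coprod_{j\in J}S_j\in\cS$. By Theorem \ref{teor.Neeman}, it remains to treat extensions.

Take a triangle $R'\stackrel{a}{\longrightarrow}R\stackrel{b}{\longrightarrow}R''\stackrel{+}{\longrightarrow}$ with $R',R''\in\cR$ and a morphism $f:Z\longrightarrow R$ with $Z\in\cD^\alpha$. As $bf$ factors through an object of $\cS$, there is a morphism $w:Z'\longrightarrow Z$ in $\cD^\alpha$ with $\cone(w)\in\cS$ and $bfw=0$. Hence $fw=af'$ for some $f':Z'\longrightarrow R'$. Likewise there is a $w':Z''\longrightarrow Z'$ with $\cone(w')\in\cS$ and $f'w'=0$. Then $fww'=0$, so $f$ factors through $\cone(ww')$, which lies in $\cS$ by the octahedral axiom.
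\end{proof}

\begin{defi}
A \emph{cover} of $S\in\cS$ is a morphism $s:S'\longrightarrow S$ that fits in a triangle $S''\longrightarrow S'\stackrel{s}{\longrightarrow}S\stackrel{+}{\longrightarrow}$ with $S',S''\in\cS$.
\end{defi}

If $s$ is a cover, then $H(s)$ is an epimorphism by (T1). By (T2), this means that
\begin{equation} \label{eq.cancel}
fs=0\ \text{ implies }\ f=0,\qquad\text{for all } f:S\longrightarrow M\text{ with }M\in\cH .
\end{equation}

\begin{prop}[Lifting property] \label{prop.lifting}
Let $p:U'\longrightarrow U$ be a morphism in $\cU$ and let $f:S\longrightarrow U$ be a morphism with $S\in\cS$. Suppose that $\Img H(f)\subseteq\Img H(p)$, as is the case when $H(p)$ is an epimorphism. Then there are a cover $s:S'\longrightarrow S$ and a morphism $g:S'\longrightarrow U'$ such that $fs=pg$.
\end{prop}
\begin{proof}
Form a triangle $U'\stackrel{p}{\longrightarrow}U\stackrel{q}{\longrightarrow}C\stackrel{+}{\longrightarrow}$, so that $C\in\cU$. The hypothesis gives $H(qf)=0$, whence $\eta_Cqf=H(qf)\eta_S=0$. By (T2), $qf$ factors through an object of $\cU[1]$. By Lemma \ref{lema.factorization}, applied to $S[-1]\in\cD^\alpha$, it then factors through a morphism $S\longrightarrow S''[1]$ with $S''\in\cS$. Complete this morphism to a triangle $S''\longrightarrow S'\stackrel{s}{\longrightarrow}S\longrightarrow S''[1]$. Then $s$ is a cover, since $\cS$ is closed under extensions, and $qfs=0$. Thus $fs$ factors through $p$.
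\end{proof}

\section{The theorem} \label{sect.theorem}

We keep the notation of Section \ref{sect.lifting}, and write $H(\cS)$ for the subcategory of $\cH$ formed by the objects isomorphic to some $H(S)$ with $S\in\cS$.

\begin{teor} \label{teor.main}
Let $\cD$ be a well-generated triangulated category, $\alpha$ a regular cardinal, and $(\cU,\cV)$ the t-structure generated by a set $\cX\subseteq\cD^\alpha$. Let $\cH$ be its heart and put $\cS=\cU\cap\cD^\alpha$. Then:
\begin{enumerate}
\item Every object of $\cH$ is the colimit of an $\alpha$-directed system in $H(\cS)$.
\item An object of $\cH$ is $\alpha$-presentable if and only if it lies in $H(\cS)$.
\end{enumerate}
Consequently the abelian category $\cH$ is locally $\alpha$-presentable.
\end{teor}

\begin{rem}
One obtains \cite[Theorem 3.2]{S} by taking for $\alpha$ the least regular cardinal such that $\cX\subseteq\cD^\alpha$ and $\cD$ is $\alpha$-compactly generated.
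\end{rem}

The next three lemmas verify the hypotheses of Lemma \ref{lema.criterion} for $\cG=H(\cS)$.

\begin{lema} \label{lema.generators}
$H(\cS)$ generates $\cH$.
\end{lema}
\begin{proof}
Given $M\in\cH$, let $p:M\longrightarrow N$ be the cokernel of the canonical morphism $\coprod H(S)\longrightarrow M$, where the coproduct, taken in $\cH$, runs over all morphisms $H(S)\longrightarrow M$ with $S$ in a skeleton of $\cS$. We must show that $N=0$. By (T2), we have $pg=0$ for every $g:S\longrightarrow M$ with $S\in\cS$.

Let $f:X\longrightarrow N$ be a morphism with $X\in\cX$. Proposition \ref{prop.lifting} gives a cover $s$ and a morphism $g$ with $fs=pg=0$, so $f=0$ by \eqref{eq.cancel}. As $N\in\cV$, it follows that $\Hom_\cD(X,N[n])=0$ for all $X\in\cX$ and $n\leq 0$. Hence $N\in\cU\cap\cV[-1]=0$.
\end{proof}

\begin{lema} \label{lema.closure}
$H(\cS)$ is closed in $\cH$ under cokernels and under coproducts of $<\alpha$ objects.
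\end{lema}
\begin{proof}
The claim on coproducts follows from (T2). Let $h:H(S_1)\longrightarrow H(S_0)$ be a morphism with $S_0,S_1\in\cS$. Proposition \ref{prop.lifting}, with $p=\eta_{S_0}$ and $f=h\eta_{S_1}$, gives a cover $s:S'\longrightarrow S_1$ and a morphism $g:S'\longrightarrow S_0$ such that $h\eta_{S_1}s=\eta_{S_0}g$. Applying $H$, we get $hH(s)=H(g)$. Since $H(s)$ is an epimorphism,
$$\Coker(h)=\Coker H(g)\cong H(\cone(g))\in H(\cS).\qedhere$$
\end{proof}

\begin{lema} \label{lema.presentable}
The object $H(S)$ is $\alpha$-presentable for every $S\in\cS$.
\end{lema}
\begin{proof}
Let $(u_{ij}:M_i\longrightarrow M_j)_{i\leq j}$ be an $\alpha$-directed system in $\cH$, with colimit $(u_i:M_i\longrightarrow L)_i$ in $\cH$. By (T2), we have to prove that the canonical map
$$\kappa_S:\varinjlim\Hom_\cD(S,M_i)\longrightarrow\Hom_\cD(S,L)$$
is bijective for every $S\in\cS$. Put $M_{ij}=M_i$ for $i\leq j$ and, \emph{taking coproducts in $\cD$}, consider the morphisms in $\cU$
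$$P:=\coprod_{i\leq j}M_{ij}\stackrel{\varphi}{\longrightarrow}Q:=\coprod_iM_i\stackrel{p}{\longrightarrow}L .$$
Here $p$ has components $u_i$ and $\varphi$ has components $\iota_i-\iota_ju_{ij}$, where the $\iota_i:M_i\longrightarrow Q$ are the injections. Since $H:\cU\longrightarrow\cH$ preserves coproducts, it turns this sequence into the standard presentation of the colimit. So $H(P)\longrightarrow H(Q)\longrightarrow L\longrightarrow 0$ is exact.

For an index $m$, define $r_m:Q\longrightarrow M_m$ by $r_m\iota_i=u_{im}$ if $i\leq m$, and $r_m\iota_i=0$ otherwise. Then $r_m\varphi$ vanishes on $M_{ij}$ when $j\leq m$, and $u_mr_m$ agrees with $p$ on $M_i$ when $i\leq m$. By (C2), a morphism from $S'\in\cS$ to $P$ or $Q$ factors through a subcoproduct with $<\alpha$ terms, and the indices involved have an upper bound. Therefore:
\begin{enumerate}
\item[(a)] given $g:S'\longrightarrow P$, we have $r_m\varphi g=0$ for all large enough $m$;
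\item[(b)] given $g:S'\longrightarrow Q$, we have $pg=u_mr_mg$ for all large enough $m$.
\end{enumerate}

\emph{Injectivity.} Let $f:S\longrightarrow M_k$ satisfy $u_kf=0$. Then $\Img H(\iota_kf)\subseteq\Ker H(p)=\Img H(\varphi)$, so Proposition \ref{prop.lifting} gives a cover $s$ and a morphism $g$ with $\iota_kfs=\varphi g$. By (a), for some $m\geq k$ we have
$$u_{km}fs=r_m\iota_kfs=r_m\varphi g=0 .$$
Hence $u_{km}f=0$ by \eqref{eq.cancel}.

\emph{Surjectivity.} Let $f:S\longrightarrow L$ be a morphism. Proposition \ref{prop.lifting} gives a triangle $S''\stackrel{t}{\longrightarrow}S'\stackrel{s}{\longrightarrow}S\stackrel{+}{\longrightarrow}$ with vertices in $\cS$ such that $fs$ factors through $p$. By (b), $fs=u_mh$ for some $m$ and some $h:S'\longrightarrow M_m$. Now $u_mht=fst=0$ and $\kappa_{S''}$ is injective, so there is an $n\geq m$ with $u_{mn}ht=0$. Thus $u_{mn}h=h's$ for some $h':S\longrightarrow M_n$. Then $u_nh's=u_mh=fs$, and $f=u_nh'$ by \eqref{eq.cancel}.
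\end{proof}

{\bf Proof of Theorem \ref{teor.main}:} The subcategory $H(\cS)$ is skeletally small because $\cS$ is. By Lemmas \ref{lema.generators}, \ref{lema.closure} and \ref{lema.presentable}, it satisfies the remaining hypotheses of Lemma \ref{lema.criterion}, and both assertions follow. \hfill$\square$

\end{document}
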